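\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tld}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Galerkin scheme for the $p$-elastic energy of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blatt, Hopper and Vorderobermeier that
the $p$-elastic flow has a weak solution starting from any closed
$W^{2,p}$-curve, for a time controlled by the initial energy. The flow is
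approximated by ordinary differential equations. Testing these with the
difference between the approximations and their limit gives strong convergence
of the curvatures, so that no estimate beyond the energy space is needed. The
proof works for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $1<p<\infty$, $\lambda>0$ and $S=\R/L\Z$. The length-penalised $p$-elastic
energy of a regular closed curve $\gamma\in W^{2,p}(S,\R^n)$ is
\begin{equation}\label{eq:energy}
 E(\gamma)=\frac1p\int_S|\kappa|^p\,ds+\lambda\int_S ds .
\end{equation}
Here $ds=|\gamma'|\,dx$, the curvature vector is
$\kappa=|\gamma'|^{-2}P^\bot_{\gamma'}\gamma''$, and $P^\bot_\xi$ is the
orthogonal projection onto $(\R\xi)^\bot$. We look for families of curves
$\gamma_t=\gamma(t,\cdot)$ whose normal velocity
$\p_t^\bot\gamma=P^\bot_{\gamma'}\p_t\gamma$ equals $-\nabla_{L^2}E(\gamma)$.
Writing $\delta_\psi E$ for the first variation in the direction $\psi$, the
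weak form of this equation is
\begin{equation}\label{eq:weak}
 \int_0^T\!\!\int_S\langle\p_t^\bot\gamma,\psi\rangle\,ds\,dt
 =-\int_0^T\delta_{\psi_t}E(\gamma_t)\,dt .
\end{equation}

For $p=2$ the flow can be treated by parabolic theory (cf.~\cite{DKS}), and so
it can for $p>2$ while the curvature has no zeros (cf.~\cite{Pozzetta}). Related
flows of second order are studied in \cite{NP,OPW}. The first existence theorem
for \eqref{eq:weak} with $p>2$ and arbitrary initial data of finite energy is due
to Blatt, Hopper and Vorderobermeier \cite{BHV}. They use minimising movements,
and they pass to the limit by means of an $L^2W^{1,1}$-estimate for
$|\kappa|^{p-2}\kappa$ along the discrete flow. Okabe and Wheeler \cite{OW}
construct global weak solutions in the plane for $p\geq2$, in a different weak
formulation, by minimising movements among curves of constant speed. They too
estimate a derivative of $|\kappa|^{p-2}\kappa$. Global solutions in $\R^n$ for
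$p\geq 2$ are obtained in \cite{BHV2} as limits of regularised flows of sixth
order, for which a long-time theory has to be developed first.

The purpose of this article is to prove the theorem of \cite{BHV} without any
regularity theory. Like its authors, we remove the invariance of $E$ under
reparametrisation by allowing a fixed curve to move only orthogonally to a
smoothed version $\tau$ of its tangent, called a quasi-tangent
(cf.~Definition~\ref{def:quasi}). The admissible perturbations then form a
\emph{linear} space. On its finite-dimensional subspaces the flow is an ordinary
differential equation, and by the energy identity a subsequence of the solutions
$\gamma_k$ converges in $C^1$ to a limit $\gamma$. The difficulty is that
$\delta E$ is nonlinear in the second derivatives. To overcome it we write the
bending energy as $\frac1p\|K\|_{L^p}^p$, where $K=|\gamma'|^{1/p}\kappa$ is
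linear in $\gamma''$. Testing the equation with $\gamma_k-\gamma$ shows that the
norm of $K$ does not drop in the limit, and in $L^p$ this turns weak convergence
into strong convergence. We arrive at \cite[Theorem~1.1]{BHV}, now for every
$p>1$:

\begin{theorem}[Existence]\label{thm:main}
Let $\Gamma\in W^{2,p}(S,\R^n)$ be parametrised by arc-length and let
$E_0\geq E(\Gamma)$. Then there are a time $T=T(p,\lambda,E_0)>0$, a curve
$\tld\gamma\in C^\infty(S,\R^n)$ parametrised by arc-length with quasi-tangent
$\tau$, a reparametrisation $\sigma$ of $S$, and a map
\[
 \phi\in L^\infty\big([0,T),W^{2,p}(S,\R^n)\big)\cap
 \big(W^{1,2}\cap C^{1/2}\big)\big([0,T),L^2(S,\R^n)\big)
\]
with $\langle\phi,\tau\rangle=0$, such that the following holds. The curves
$\gamma_t=\tld\gamma+\phi(t,\cdot)$ are regular, $\gamma_0=\Gamma\circ\sigma$,
and \eqref{eq:weak} is satisfied for every
$\psi\in C_c^\infty((0,T)\times S,\R^n)$ with $\langle\psi,\tau\rangle=0$.
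\end{theorem}

Besides the higher regularity of the approximations, the proof does without
time discretisation, minimisation problems and tubular neighbourhoods. It quotes
only textbook results. The quasi-tangents, the coercivity estimate of
Lemma~\ref{lem:coercive} and the use of interpolation to bound the lifetime are
ideas of \cite{BHV}, and we prove what we need of them. Combining Galerkin
approximation with convexity is a classical method (cf.~\cite{Lions}), which has
been applied to gradient systems with a variable metric in \cite{Boussandel,CF}.
Our contribution is to observe that it applies to the non-convex energy
\eqref{eq:energy}, because its first variation satisfies a form of Browder's
condition~(S) from \cite{Browder} (cf.~Lemma~\ref{lem:strong}).

In \cite[Corollary~1.2]{BHV} the restriction on the test functions is lifted
under the hypothesis that $\gamma_t\in W^{3,p}$. A separate argument, which plays
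no part in the proof of the theorem, shows that this hypothesis can be dropped.

\begin{corollary}\label{cor:all}
The solution constructed for Theorem~\ref{thm:main} satisfies \eqref{eq:weak}
for every $\psi\in C_c^\infty((0,T)\times S,\R^n)$.
\end{corollary}

\section{Galerkin scheme}
\noindent
We fix $\Gamma$ and $E_0$ as in Theorem~\ref{thm:main}. The letter $C$ stands
for constants that depend only on $p$, $\lambda$ and $E_0$. Norms on $S$ are
taken with respect to $dx$, and
$\|\psi\|_{C^1}=\|\psi\|_{L^\infty}+\|\psi'\|_{L^\infty}$.

\subsection{Approximate normal graphs}
Put $M=(pE_0)^{1/p}$ and $\ep=(8M)^{-p/(p-1)}$. Note that
$\|\Gamma''\|_{L^p}<M$, as $\lambda L>0$. If $c\colon S\to\R^n$ is any unit-speed
curve with $\|c''\|_{L^p}\leq M$, H\"older's inequality gives
\begin{equation}\label{eq:osc}
 |c'(x)-c'(y)|\leq M|x-y|^{1-1/p}\leq\tfrac18
 \qquad\text{for }|x-y|\leq\ep .
\end{equation}
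Since $\Gamma'$ is a unit vector field of mean zero, \eqref{eq:osc} forces
$L\geq\ep$. We also have $L\leq E_0/\lambda$. Hence the constants in the Sobolev
and interpolation inequalities on $S$ are of the type $C$.

Fix once and for all a smooth function $\eta\geq0$ with support in $[-1,1]$ and
integral $1$, and let $\eta_\ep=\ep^{-1}\eta(\cdot/\ep)$.

\begin{definition}[cf.~\cite{BHV}]\label{def:quasi}
The \emph{quasi-tangent} of a curve $c$ as above is the unit tangent
$\tau=(c'*\eta_\ep)/|c'*\eta_\ep|$ of the mollified curve $c*\eta_\ep$.
\end{definition}

By \eqref{eq:osc} we have $|c'*\eta_\ep-c'|\leq\frac18$, and the $j$-th
derivative of $c'*\eta_\ep$ is bounded by $\ep^{-j}\|\eta^{(j)}\|_{L^1}$. So
$\tau$ is smooth and
\begin{equation}\label{eq:tau}
 |\tau-c'|\leq\tfrac14,\qquad|\tau'|+|\tau''|\leq C .
\end{equation}
To write the initial curve as a graph we only have to solve a monotone equation
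in one real variable.

\begin{lemma}\label{lem:graph}
There are a smooth unit-speed curve $\tld\gamma\colon S\to\R^n$ with
$\|\tld\gamma''\|_{L^p}\leq M$ and a diffeomorphism $\sigma$ of $S$ of class
$W^{2,p}$ such that $\Phi=\Gamma\circ\sigma-\tld\gamma$ belongs to $W^{2,p}$, is
orthogonal to the quasi-tangent $\tau$ of $\tld\gamma$, and satisfies
$\|\Phi\|_{C^1}\leq\frac18$.
\end{lemma}

\begin{proof}
The mollifications of $\Gamma$, dilated to have length $L$, converge to $\Gamma$
in $W^{2,p}$. So their arc-length functions converge to the identity in $C^1$,
and their integrals $\int|\kappa|^p\,ds$ converge to
$\|\Gamma''\|_{L^p}^p<M^p$. Reparametrising them by arc-length, we find for each
$0<\rho\leq\min\{\frac\ep2,\frac18\}$ a smooth unit-speed curve $\tld\gamma$ with
$\|\tld\gamma''\|_{L^p}\leq M$ and $\|\Gamma-\tld\gamma\|_{C^1}<\rho$.

Consider the $C^1$-function
\[
 G(x,y)=\langle\Gamma(y)-\tld\gamma(x),\tau(x)\rangle,\qquad x,y\in\R .
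\]
For $|y-x|\leq2\rho$ we get
$|\Gamma'(y)-\tau(x)|\leq\frac18+\rho+\frac14\leq\frac12$ from \eqref{eq:osc} and
\eqref{eq:tau}, and thus $\p_yG\geq\frac12$. As $|G(x,x)|<\rho$, the function
$G(x,\cdot)$ has exactly one zero $\sigma(x)$ in $(x-2\rho,x+2\rho)$. By
uniqueness $\sigma(x+L)=\sigma(x)+L$, and by the implicit function theorem
$\sigma$ is $C^1$. We have $\langle\Phi,\tau\rangle=0$, and differentiating this
gives
\begin{equation}\label{eq:sigma}
 \sigma'=\frac{\langle\tld\gamma',\tau\rangle-\langle\Phi,\tau'\rangle}
 {\langle\Gamma'\circ\sigma,\tau\rangle}.
\end{equation}
As $\rho\to0$, both $\Phi$ and $\Gamma'\circ\sigma-\tld\gamma'$ tend to zero
uniformly, while $|\tau'|\leq C$ and the denominator is at least $\frac12$.
Therefore $\sigma'\to1$ and $\Phi'=\sigma'\,\Gamma'\circ\sigma-\tld\gamma'\to0$
uniformly. For small $\rho$ it follows that $\|\Phi\|_{C^1}\leq\frac18$ and that
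$\sigma$ is a $C^1$-diffeomorphism of $S$. Then $\Gamma'\circ\sigma\in W^{1,p}$,
so $\sigma'\in W^{1,p}$ by \eqref{eq:sigma}, and hence $\Phi\in W^{2,p}$.
\end{proof}

\subsection{The energy of a graph}
From now on $\tld\gamma$, $\tau$, $\sigma$ and $\Phi$ are those of
Lemma~\ref{lem:graph}. Let
\[
 V=\{\psi\in W^{2,p}(S,\R^n):\langle\psi,\tau\rangle=0\},\qquad
 U=\{\phi\in V:\|\phi\|_{C^1}<\tfrac14\}.
\]
For $\phi\in U$ we always write $\gamma=\tld\gamma+\phi$, and likewise
$\gamma_k=\tld\gamma+\phi_k$. By \eqref{eq:tau} we have
$|\gamma'-\tau|\leq\frac12$, so that
$\frac12\leq\langle\gamma',\tau\rangle\leq|\gamma'|\leq\frac32$. Any $z\in\R^n$
can be written as $P^\bot_{\gamma'}z+a\gamma'$, and the scalar product with
$\tau$ shows that $\frac12|a|\leq|P^\bot_{\gamma'}z|+|\langle z,\tau\rangle|$.
Thus
\begin{equation}\label{eq:angle}
 |z|\leq4|P^\bot_{\gamma'}z|+3|\langle z,\tau\rangle| .
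\end{equation}

The left-hand side of \eqref{eq:weak} involves the symmetric bilinear form
\[
 g_\gamma(u,w)=\int_S\langle P^\bot_{\gamma'}u,w\rangle\,|\gamma'|\,dx,
 \qquad |g_\gamma(u,w)|\leq\tfrac32\|u\|_{L^2}\|w\|_{L^2}.
\]
For the right-hand side we put $B(\xi)=|\xi|^{1/p-2}P^\bot_\xi$ and
$K=B(\gamma')\gamma''$, so that
\begin{equation}\label{eq:EK}
 E(\gamma)=\frac1p\|K\|_{L^p}^p+\lambda\int_S|\gamma'|\,dx .
\end{equation}
By the chain rule (cf.~Proposition~\ref{prop:variation}), $E$ is continuously
differentiable on the set of regular $W^{2,p}$-curves, with
\begin{equation}\label{eq:dE}
\begin{aligned}
 \delta_\psi E(\gamma)
 &=\int_S\big\langle|K|^{p-2}K,B(\gamma')\psi''\big\rangle\,dx+R_\gamma(\psi),\\
 R_\gamma(\psi)
 &=\int_S\big\langle|K|^{p-2}K,(DB(\gamma')\psi')\gamma''\big\rangle\,dx
 +\lambda\int_S\frac{\langle\gamma',\psi'\rangle}{|\gamma'|}\,dx .
\end{aligned}
\end{equation}
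As usual, $|z|^{p-2}z$ is read as $0$ at $z=0$.

\begin{lemma}\label{lem:coercive}
For $\phi\in U$ and $\psi\in V$ we have
\begin{align}
 \|\psi\|_{L^2}^2&\leq C\,g_\gamma(\psi,\psi),\label{eq:metric}\\
 \|\psi\|_{W^{2,p}}&\leq C\big(\|B(\gamma')\psi''\|_{L^p}+\|\psi\|_{C^1}\big).
 \label{eq:coercive}
\end{align}
If in addition $E(\gamma)\leq E_0$, then
\begin{equation}\label{eq:bounds}
 \|\phi\|_{W^{2,p}}\leq C,\qquad|R_\gamma(\psi)|\leq C\|\psi\|_{C^1},\qquad
 |\delta_\psi E(\gamma)|\leq C\|\psi\|_{W^{2,p}} .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:metric} take $z=\psi$ in \eqref{eq:angle}. For \eqref{eq:coercive}
take $z=\psi''$, and note that
$\langle\psi'',\tau\rangle=-2\langle\psi',\tau'\rangle-\langle\psi,\tau''\rangle$
is bounded by $C\|\psi\|_{C^1}$ because of \eqref{eq:tau}. If
$E(\gamma)\leq E_0$, then $\|K\|_{L^p}\leq M$. Since
$B(\gamma')\phi''=K-B(\gamma')\tld\gamma''$, the first bound in \eqref{eq:bounds}
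follows from \eqref{eq:coercive} with $\psi=\phi$. The other two then follow from
\eqref{eq:dE} and H\"older's inequality.
\end{proof}

\subsection{Existence of finite-dimensional approximations}
As $V$ is separable, there are finite-dimensional subspaces
$V_1\subset V_2\subset\cdots$ of $V$, with $\Phi\in V_1$, whose union is dense in
$V$. We look for $\phi_k(t)\in U\cap V_k$ such that
\begin{equation}\label{eq:galerkin}
 \phi_k(0)=\Phi,\qquad
 g_{\gamma_k}(\p_t\phi_k,\psi)+\delta_\psi E(\gamma_k)=0
 \quad\text{for all }\psi\in V_k .
\end{equation}

\begin{lemma}\label{lem:ode}
There is a time $T=T(p,\lambda,E_0)>0$ such that \eqref{eq:galerkin} has a
solution $\phi_k\in C^1([0,T],V_k)$ for every $k$. It satisfies
$\|\phi_k(t)\|_{C^1}\leq\frac3{16}$ and, with $\beta=\frac{p-1}{5p-2}$,
\begin{gather}
 E(\gamma_k(t))\leq E_0,\qquad\|\phi_k(t)\|_{W^{2,p}}\leq C,\qquad
 \int_0^t\|\p_t\phi_k(r)\|_{L^2}^2\,dr\leq C,\label{eq:apriori}\\
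 \|\phi_k(t)-\phi_k(t')\|_{C^1}\leq C|t-t'|^\beta\label{eq:holder}
\end{gather}
for all $t,t'\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:metric} the form $g_\gamma$ is a scalar product on $V_k$. So
\eqref{eq:galerkin} is an ordinary differential equation with a continuous
right-hand side on the open subset $U\cap V_k$ of $V_k$. By Peano's theorem it
has a solution on a maximal interval $[0,T_k)$, and if $T_k<\infty$ this solution
leaves every compact subset of $U\cap V_k$ (cf.~\cite[Chapter~II]{Hartman}). The
choice $\psi=\p_t\phi_k$ gives
\[
 E(\gamma_k(t))+\int_0^tg_{\gamma_k}(\p_t\phi_k,\p_t\phi_k)\,dr
 =E(\Gamma\circ\sigma)=E(\Gamma)\leq E_0 .
\]
Together with Lemma~\ref{lem:coercive} this proves \eqref{eq:apriori} on
$[0,T_k)$. In particular $\|\phi_k(t)-\phi_k(t')\|_{L^2}\leq C|t-t'|^{1/2}$, and
\eqref{eq:holder} follows on $[0,T_k)$ from the Gagliardo--Nirenberg inequality
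\cite{Nirenberg}
\[
 \|\psi\|_{C^1}\leq C\|\psi\|_{W^{2,p}}^{1-2\beta}\|\psi\|_{L^2}^{2\beta}.
\]
Define $T$ by $CT^\beta=\frac1{16}$, where $C$ is the constant in
\eqref{eq:holder}. Since $\|\Phi\|_{C^1}\leq\frac18$, up to time $T$ the solution
cannot leave the compact set
$\{\phi\in V_k:\|\phi\|_{C^1}\leq\frac3{16}\}\subset U$. Hence $T_k>T$.
\end{proof}

\section{Weak solutions}

\subsection{A criterion for strong convergence}
We use the Radon--Riesz property of the uniformly convex space $L^p$: if
$K_k\rightharpoonup K$ weakly and $\limsup\|K_k\|_{L^p}\leq\|K\|_{L^p}$, then
$K_k\to K$ strongly (cf.~\cite[Proposition~3.32]{Brezis}). Time plays no role in
the next lemma.

\begin{lemma}\label{lem:strong}
Let $\phi_k,\phi\in U$ with $E(\gamma_k)\leq E_0$. If $\phi_k\to\phi$ in $C^1$
and $\delta_{\phi_k-\phi}E(\gamma_k)\to0$, then $\phi_k\to\phi$ in $W^{2,p}$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds} we have $\gamma_k''\rightharpoonup\gamma''$ in $L^p$, and
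$B(\gamma_k')\to B(\gamma')$ uniformly. So $K_k=B(\gamma_k')\gamma_k''$ converges
weakly in $L^p$ to $K=B(\gamma')\gamma''$, and
\begin{equation}\label{eq:difference}
 B(\gamma_k')(\phi_k-\phi)''-(K_k-K)
 =\big(B(\gamma')-B(\gamma_k')\big)\gamma''\to0\quad\text{in }L^p .
\end{equation}
The convexity of $|\cdot|^p$, followed by \eqref{eq:difference} and
\eqref{eq:dE}, yields
\begin{align*}
 \tfrac1p\|K_k\|_{L^p}^p-\tfrac1p\|K\|_{L^p}^p
 &\leq\int_S\big\langle|K_k|^{p-2}K_k,K_k-K\big\rangle\,dx\\
 &=\delta_{\phi_k-\phi}E(\gamma_k)-R_{\gamma_k}(\phi_k-\phi)+o(1).
\end{align*}
The last line tends to zero by the hypotheses and \eqref{eq:bounds}. Thus
$K_k\to K$ strongly in $L^p$. Now \eqref{eq:difference} shows that
$B(\gamma_k')(\phi_k-\phi)''\to0$ in $L^p$, and \eqref{eq:coercive} gives the
claim.
\end{proof}

\subsection{Convergence to weak solutions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
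Let $T$ and $\phi_k$ be as in Lemma~\ref{lem:ode}. The embedding
$W^{2,p}\hookrightarrow C^1$ is compact. So by \eqref{eq:apriori},
\eqref{eq:holder} and the Arzel\`a--Ascoli theorem, a subsequence satisfies
\begin{equation}\label{eq:convergence}
 \phi_k\to\phi\ \text{ in }C([0,T],C^1),\qquad
 \p_t\phi_k\rightharpoonup\p_t\phi\ \text{ in }L^2((0,T)\times S).
\end{equation}
For every $t$ we have $\phi_k(t)\rightharpoonup\phi(t)$ in $V$. Hence
$\phi\colon[0,T]\to V$ is bounded and weakly measurable, and thus measurable
because $V$ is separable. Moreover $\phi(t)\in U$, $\phi(0)=\Phi$ and
$\phi\in W^{1,2}([0,T),L^2)\subset C^{1/2}([0,T),L^2)$. It remains to prove
\eqref{eq:weak}.

At each time $t$ consider the linear functional
\[
 \Lambda_k(\psi)=g_{\gamma_k}(\p_t\phi_k,\psi)+\delta_\psi E(\gamma_k),
 \qquad\psi\in V .
\]
It vanishes on $V_k$, and by \eqref{eq:bounds} its norm is at most
$C(1+\|\p_t\phi_k(t)\|_{L^2})$. For any bounded measurable map
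$\psi\colon[0,T]\to V$, the Cauchy--Schwarz inequality, \eqref{eq:apriori} and
dominated convergence therefore give
\begin{equation}\label{eq:residual}
 \int_0^T|\Lambda_k(\psi_t)|\,dt
 \leq C\bigg(\int_0^T\dist_{W^{2,p}}(\psi_t,V_k)^2\,dt\bigg)^{1/2}\to0 .
\end{equation}

We first apply this to $\psi=\phi$. Since $\Lambda_k(\phi_k)=0$, we have
\[
 \delta_{\phi_k-\phi}E(\gamma_k)
 =-\Lambda_k(\phi)-g_{\gamma_k}(\p_t\phi_k,\phi_k-\phi),
\]
which tends to zero in $L^1(0,T)$ by \eqref{eq:residual} and
\eqref{eq:convergence}. Along a further subsequence it tends to zero almost
everywhere, and Lemma~\ref{lem:strong} shows that
\begin{equation}\label{eq:strong}
 \phi_k(t)\to\phi(t)\ \text{ in }W^{2,p}\quad\text{for almost every }t .
\end{equation}

Now let $\psi\colon[0,T]\to V$ be any bounded measurable map. By
\eqref{eq:strong}, \eqref{eq:bounds} and the continuity of $\delta E$, the
functions $\delta_\psi E(\gamma_k)$ converge to $\delta_\psi E(\gamma)$ boundedly
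almost everywhere on $(0,T)$. By \eqref{eq:convergence} we have
$|\gamma_k'|P^\bot_{\gamma_k'}\psi\to|\gamma'|P^\bot_{\gamma'}\psi$ uniformly,
and hence
$\int_0^Tg_{\gamma_k}(\p_t\phi_k,\psi)\,dt\to\int_0^Tg_\gamma(\p_t\phi,\psi)\,dt$.
A second application of \eqref{eq:residual} gives
\begin{equation}\label{eq:limit}
 \int_0^T\big(g_\gamma(\p_t\gamma,\psi)+\delta_\psi E(\gamma)\big)\,dt
 =\lim_{k\to\infty}\int_0^T\Lambda_k(\psi_t)\,dt=0 .
\end{equation}
This is \eqref{eq:weak}, for a class of test functions that contains those of
the theorem.
\end{proof}

\begin{remark}
We have taken $\p_t^\bot\gamma$ normal to the moving curve, as the minimising
movement scheme of \cite{BHV} does. Elsewhere in that paper the velocity is
projected orthogonally to $\nu=\tld\gamma'$ or $\nu=\tau$.
Theorem~\ref{thm:main} holds for these readings as well. Indeed
$|\nu-\tau|\leq\frac12$, so \eqref{eq:angle} is valid with $\nu$ in place of
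$\gamma'$. One may therefore replace $P^\bot_{\gamma'}$ by $P^\bot_\nu$ in the
form $g_\gamma$ and leave the proof otherwise unchanged.
\end{remark}

\subsection{Arbitrary test functions}
The tangential part of the equation is a consequence of the invariance of $E$,
once there is enough regularity to differentiate. The first step below is the
$W^{1,1}$-argument of \cite[\S3.2]{BHV}, applied to the solution at a fixed time.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In \eqref{eq:limit} take products of a function of $t$ with the members of a
countable dense subset of $V$. For almost every $t$ we find that
$f=|\gamma'|\,\p_t^\bot\gamma\in L^2(S,\R^n)$ satisfies
\begin{equation}\label{eq:slice}
 \delta_\psi E(\gamma)=-\int_S\langle f,\psi\rangle\,dx
\end{equation}
for all $\psi\in V$. We fix such a $t$ and show that \eqref{eq:slice} holds for
all $\psi\in W^{2,p}(S,\R^n)$. The corollary then follows by integration in time.

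Let $v=|\gamma'|$, $e=\gamma'/v$, $m=|\kappa|^{p-2}\kappa$ and
$h=\lambda-\frac1q|m|^q$, where $\frac1p+\frac1q=1$. Write $Q=P^\bot_\tau$. Every
vector field $z$ satisfies
\begin{equation}\label{eq:recover}
 z=Qz+\frac{\langle z,e\rangle-\langle Qz,e\rangle}{\langle\tau,e\rangle}\,\tau ,
\end{equation}
where $e\in W^{1,p}$ and $\langle\tau,e\rangle\geq\frac13$. So $z$ belongs to
$W^{1,1}$ if $Qz$ and $\langle z,e\rangle$ do, and $z$ vanishes if they do.

By \eqref{eq:dE2} below,
$\delta_\psi E(\gamma)=\int_S(\langle v^{-1}m,\psi''\rangle
+\langle b,\psi'\rangle)\,dx$ for some $b\in L^1$. Taking $\psi=Q\zeta$ with
smooth $\zeta$ in \eqref{eq:slice}, we get $(v^{-1}Qm)''=b_1'+b_0$ in the sense
of distributions, with $b_0,b_1\in L^1$. Hence $Qm\in W^{1,1}$. Since
$\langle m,e\rangle=0$, it follows that $m\in W^{1,1}$. Consequently
$h\in W^{1,1}$ and $h'=-\langle\kappa,m'\rangle$.

We may now integrate by parts in \eqref{eq:dE2} to obtain, for all
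$\psi\in W^{2,p}$,
\[
 \delta_\psi E(\gamma)=\int_S\langle F,\psi'\rangle\,dx,\qquad
 F=he-v^{-1}P_e^\bot m'\in L^1 .
\]
Taking $\psi=Q\zeta$ in \eqref{eq:slice} once more gives $(QF)'=Q'F+Qf\in L^1$.
As $\langle F,e\rangle=h\in W^{1,1}$, we conclude that $F\in W^{1,1}$ and
$Q(F'-f)=0$. Finally, $\langle f,e\rangle=0$ and $e'=v\kappa$ imply
\[
 \langle F'-f,e\rangle=h'-\langle F,e'\rangle=h'+\langle m',\kappa\rangle=0 .
\]
Thus $F'=f$ by \eqref{eq:recover}, which is \eqref{eq:slice} for all
$\psi\in W^{2,p}$.
\end{proof}

\section{Epilogue}
\noindent
Among the questions raised at the end of \cite{BHV} are whether arbitrary test
functions are allowed and whether the flow can be continued for all time.
Corollary~\ref{cor:all} answers the former, and its proof also answers the
latter. By \eqref{eq:apriori} and \eqref{eq:strong} there is a time
$t_1\in(T/2,T)$ with $E(\gamma_{t_1})\leq E_0$. Apply Theorem~\ref{thm:main},
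with the same $E_0$, to the arc-length parametrisation of $\gamma_{t_1}$, and
compose the new solution with the fixed $W^{2,p}$-diffeomorphism that makes it
start at $\gamma_{t_1}$. Such a change of parameter preserves the validity of
\eqref{eq:slice} for all $\psi\in W^{2,p}$. Each repetition gains a time of at
least $T/2$. We obtain a solution on $[0,\infty)$ which lies in
$L^\infty W^{2,p}\cap W^{1,2}L^2$ on bounded time intervals and satisfies
\eqref{eq:weak} for all test functions. For $p\geq2$ the existence of global
solutions is known from \cite{BHV2}, where their subconvergence to a critical
point is proved as well.

Since our construction passes to subsequences, it says nothing about uniqueness,
or about the dependence of the solution on $\tld\gamma$ and $\tau$.

\appendix
\section{First variation of the energy}
\noindent
Of the two formulae below, only \eqref{eq:dE} is needed for
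Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:variation}
The energy $E$ is continuously differentiable on the open set of regular curves
in $W^{2,p}(S,\R^n)$, and its derivative is given by \eqref{eq:dE}. With $v$,
$e$, $m$ and $h$ defined as in the proof of Corollary~\ref{cor:all}, we also have
\begin{equation}\label{eq:dE2}
 \delta_\psi E(\gamma)=\int_S\Big(\big\langle m,(v^{-1}P_e^\bot\psi')'\big\rangle
 +h\,\langle e,\psi'\rangle\Big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Since $B$ and $|\cdot|$ are smooth on $\R^n\setminus\{0\}$ and
$W^{2,p}\hookrightarrow C^1$, the maps $\gamma\mapsto B(\gamma')$ and
$\gamma\mapsto|\gamma'|$ are continuously differentiable with values in $C^0$.
Hence $\gamma\mapsto K$ is continuously differentiable with values in $L^p$, and
\[
 \delta_\psi K=B(\gamma')\psi''+(DB(\gamma')\psi')\gamma'' .
\]
The functional $\frac1p\|\cdot\|_{L^p}^p$ is continuously differentiable on
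$L^p$, with derivative $|K|^{p-2}K\in L^q$ at $K$. The chain rule applied to
\eqref{eq:EK} gives the first claim and \eqref{eq:dE}.

In particular $E$ may be differentiated under the integral sign. As
$e'=v\kappa$, its integrand with respect to $dx$ is
$\frac1pv^{1-p}|e'|^p+\lambda v$. The derivatives of this expression with respect
to $e'$ and $v$ are $m$ and $h$. Now \eqref{eq:dE2} follows from
$\delta_\psi v=\langle e,\psi'\rangle$, $\delta_\psi e=v^{-1}P_e^\bot\psi'$ and
$\delta_\psi(e')=(\delta_\psi e)'$.
\end{proof}

\end{document}
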